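\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}

\title[PMDS codes by counting hyperplanes]{Constructing Partial MDS codes by counting hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bogart, Horlemann-Trautmann, Karpuk, Neri and Velasco proved that random points on a union of lines yield Partial MDS (PMDS) codes over fields of size $O(n^s)$, and of size $O(n^{s-1})$ once some points are deleted. We give a short proof of both theorems, with the same constants, by counting hyperplanes. We also show that a greedy choice of points succeeds whenever $q\geq\binom{n-1}{s-1}$ and $s\geq 2$.
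\end{abstract}

\maketitle

\section{Introduction}

A distributed storage system spreads the symbols of a codeword over many servers. A failed server should be repairable from a few others, and the data should also survive larger and rarer failures. \emph{Partial maximum distance separable (PMDS) codes}~\cite{BHH}, also called maximally recoverable codes with locality~\cite{GHJY}, meet both demands. Their $n$ coordinates are divided into $m$ blocks, each of which carries an MDS code. Beyond the erasures that the blocks can repair on their own, any $s$ further erasures can be corrected.

Such codes of dimension $k$ exist over $\FF_q$ once $q>\binom{n-1}{k-1}$~\cite{CHL}. Much work has gone into lowering the field size; see~\cite{BG} for a survey. Bogart, Horlemann-Trautmann, Karpuk, Neri and Velasco~\cite{BHKNV} approached the question by evaluating linear forms at points of a reducible curve, with one block for each component. Their main theorems concern random points on a union of lines. The proofs rest on an analysis of linear dependencies among these points. A dependent set is shrunk to a matroid circuit, the circuit is transformed into one with at most one point per line, the points that survive the transformation are tracked, and the resulting circuits are counted through kernels of Vandermonde matrices~\cite[Section~6]{BHKNV}.

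In this article we count hyperplanes instead of dependencies. A hyperplane either contains a line or meets it in exactly one point, and this fact replaces the whole analysis above. Our results are the following.

\begin{enumerate}
\item (\emph{Obstructions from hyperplanes}) Lemmas~\ref{lem:avoid} and~\ref{lem:count} identify and count the sets that a PMDS code must avoid. Each has a proof of a few lines.
\item (\emph{Random codes}) Theorem~\ref{thm:random} is~\cite[Theorem~7.6]{BHKNV}: independent sampling gives a PMDS code with probability at least $1-\varepsilon$ over fields of size $O(n^s)$.
\item (\emph{Random codes with alterations}) Theorem~\ref{thm:alter} is~\cite[Theorem~7.13]{BHKNV}: a denser sample followed by deletions lowers the field size to $O(n^{s-1})$.
\item (\emph{A deterministic construction}) Theorem~\ref{thm:greedy} gives a second, independent proof of the bound $O(n^{s-1})$. It uses no probability, allows arbitrary block lengths, and removes the restriction $s\leq m$.
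\end{enumerate}

The geometric setting, the sampling probabilities and the use of alterations all come from~\cite{BHKNV}. Our contributions are the arguments in items (1) and (4). The only results used without proof are the inequalities of Markov and Chernoff.

Section~\ref{sec:prelim} fixes the definitions, Section~\ref{sec:obstructions} counts the obstructions, and Section~\ref{sec:random} deduces the two probabilistic theorems. Section~\ref{sec:greedy} gives the deterministic construction and ends with a comparison with earlier work.

\section{Preliminaries}\label{sec:prelim}

Throughout, $m\geq 2$ and $s\geq 1$ are integers and $k:=2m-s$. As in~\cite{BHKNV}, we assume that $k$ exceeds the local dimension, that is, $k\geq 3$. All points, lines and hyperplanes are defined over $\FF_q$, and $\langle S\rangle$ is the projective span of $S$. We write $Q:=q+1$ for the number of points on a line.

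\subsection{PMDS codes}

\begin{definition}
A linear $[n,k]$ code whose coordinates are partitioned into $m$ blocks is \emph{PMDS with block locality $(2,\dots,2)$ and global parameter $s$} if
\begin{enumerate}
\item its restriction to each block is an MDS code of dimension $2$, and
\item any $k$ coordinates, at most two from each block, determine the codeword.
\end{enumerate}
\end{definition}

All PMDS codes below have these parameters.

\subsection{Codes from unions of lines}

Fix a set $B=\{P_1,P_1',\dots,P_m,P_m'\}$ of $2m$ points of $\PP^{k-1}$, any $k$ of which are linearly independent. If $Q\geq 2m$ one can take distinct points of a rational normal curve; this choice gives the ``generic lines'' of~\cite{BHKNV}. Put
\[
L_i:=\langle P_i,P_i'\rangle,\qquad C:=L_1\cup\dots\cup L_m .
\]
The lines are distinct because $k\geq 3$, and they are pairwise disjoint if $k\geq 4$. For $\Gamma\subseteq C$ we write $\Gamma_i:=\Gamma\cap L_i$.

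\begin{definition}
An \emph{evaluation set} is a subset of $C$ with at most two points on each $L_i$. A set $\Gamma\subseteq C$ is \emph{admissible} if the $\Gamma_i$ are pairwise disjoint, each has at least two points, and no hyperplane contains an evaluation set $S\subseteq\Gamma$ of size $k$.
\end{definition}

Evaluating all linear forms at fixed representatives of the points of an admissible set $\Gamma$ gives a PMDS code of length $|\Gamma|$ with blocks $\Gamma_i$ (compare~\cite[Theorem~3.7]{BHKNV}). Indeed, the linear forms on $L_i$ make up a space of dimension two, and each nonzero one has a single zero, so the local codes are MDS of dimension two. Moreover, $\Gamma$ contains evaluation sets of size $k$, and no nonzero form vanishes on any of them. Hence the code has dimension $k$, and each such set determines the codeword.

\section{PMDS obstructions from hyperplanes}\label{sec:obstructions}

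For a hyperplane $H\subseteq\PP^{k-1}$, let $t(H)$ be the number of lines $L_i$ that it contains. Since $H$ contains fewer than $k$ points of $B$, we have $2t(H)<k$. Each of the other lines meets $H$ in one point. Let $D(H)$ be the set of these points, so that $|D(H)|\leq m-t(H)$.

\begin{definition}
An \emph{obstruction} is a subset of $D(H)$ of size $k-2t(H)$, for some hyperplane $H$. In particular, obstructions are nonempty.
\end{definition}

\begin{lemma}\label{lem:avoid}
If $\Gamma\subseteq C$ has at least two points on each line and contains no obstruction, then $\Gamma$ is admissible.
\end{lemma}

\begin{proof}
Suppose that an evaluation set $S\subseteq\Gamma$ of size $k$ lies in a hyperplane $H$. At most $2t(H)$ of its points are on lines contained in $H$. The rest are in $D(H)$, so $S$ contains an obstruction, which is impossible.

If two lines $L_i$ and $L_j$ share a point $x$, then $k=3$ and $\{x\}$ is an obstruction for $H=L_i$. Thus $x\notin\Gamma$, and the $\Gamma_i$ are disjoint.
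\end{proof}

Let $a_j$ be the number of words in $\{0,1,2\}^m$ with digit sum $k$ and exactly $j$ ones. Such a word has $(k-j)/2$ twos and $(s-j)/2$ zeros, and its last digit is determined by the others. Therefore
\begin{equation}\label{eq:aj}
a_s=\binom{m}{s},\qquad a_j=0\ \text{ unless } j=s \text{ or } j\leq s-2,\qquad \sum_j a_j\leq 3^{m-1}.
\end{equation}

\begin{lemma}\label{lem:count}
For $j\geq 1$ there are at most $a_jQ^{j-1}$ obstructions of size $j$.
\end{lemma}

\begin{proof}
Such an obstruction comes from a hyperplane containing exactly $t$ lines, where $j=k-2t$. There are $\binom{m}{t}$ choices for these lines. Their span is that of $2t$ independent points, so the hyperplanes containing them form a $\PP^{j-1}$, which has $1+q+\dots+q^{j-1}\leq Q^{j-1}$ elements. Each hyperplane with $t(H)=t$ gives at most $\binom{m-t}{j}$ obstructions. Finally, $\binom{m}{t}\binom{m-t}{j}=a_j$.
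\end{proof}

\begin{example}
Take four lines in $\PP^4$, so that $k=5$ and $s=3$. Each of the six hyperplanes spanned by two lines excludes its points on the other two. A hyperplane containing exactly one line excludes the triple that it cuts on the other three. A hyperplane containing no line excludes nothing, since $|D(H)|\leq 4<5$. So we must avoid at most $12$ points and $4Q^2$ triples. In~\cite[Examples~6.5 and~6.8]{BHKNV} these conditions are derived from collinear triples and coplanar quadruples.
\end{example}

\section{Random and altered random PMDS codes on lines}\label{sec:random}

In this section $s\leq m$, and $\Gamma$ is a random set that contains each point of $C$ independently with probability $p$. Let $X$ be the number of obstructions contained in $\Gamma$. We aim for a code of length at least $n$, where $n\geq m$. This lower bound is tacit in~\cite{BHKNV}, where having $n/m$ points on a line is used to guarantee two; note that every PMDS code has length at least $2m$.

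We use Markov's inequality, $\Pr(X\geq a)\leq E(X)/a$ for $a>0$. We also use Chernoff's bound~\cite[Theorem~2.1]{JLR}: if $Y$ is binomial with mean $\mu>0$ and $\lambda\geq 0$, then $\Pr(Y\leq\mu-\lambda)\leq e^{-\lambda^2/(2\mu)}$.

\begin{proposition}\label{prop:estimates}
Let $c,\beta,\delta\in(0,1]$ and $p=cQ^{\beta-1}$.
\begin{enumerate}
\item $E(X)\leq\binom{m}{s}c^sQ^{s\beta-1}+3^{m-1}Q^{(s-2)\beta-1}$.
\item With probability at least $1-m\delta$, every $\Gamma_i$ has more than
\[
cQ^{\beta}-\sqrt{2c\ln(1/\delta)}\,Q^{\beta/2}
\]
points.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:count}, $E(X)\leq\sum_{j\geq1}a_jQ^{j-1}p^j=\sum_{j\geq1}a_jc^jQ^{j\beta-1}$, so (1) follows from~\eqref{eq:aj}. For (2), each $|\Gamma_i|$ is binomial with mean $\mu=cQ^\beta$. Apply Chernoff's bound with $\lambda=\sqrt{2\mu\ln(1/\delta)}$ and sum over the $m$ lines.
\end{proof}

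\subsection{PMDS codes by sampling}

\begin{theorem}\label{thm:random}
Let $0<\varepsilon<1$ and set
\[
c=\left(\frac{\varepsilon}{3\binom{m}{s}}\right)^{1/s},\qquad
\delta=1-\left(1-\frac{\varepsilon}{3}\right)^{1/m},\qquad
p=cQ^{\frac1s-1}.
\]
Suppose that
\[
Q\geq\left(\frac{3^{m+1}}{\varepsilon}\right)^{s/2}
\qquad\text{and}\qquad
cQ^{\frac1s}-\sqrt{2c\ln(1/\delta)}\,Q^{\frac1{2s}}\geq\frac nm .
\]
Then, with probability at least $1-\varepsilon$, the set $\Gamma$ is admissible and has more than $n/m$ points on each line. In that case it defines a PMDS code of length at least $n$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:estimates} with $\beta=1/s$. Part (1) gives
\[
\Pr(X\geq1)\leq E(X)\leq\frac{\varepsilon}{3}+3^{m-1}Q^{-2/s}\leq\frac{\varepsilon}{3}+\frac{\varepsilon}{9}<\frac{\varepsilon}{2}.
\]
By part (2), the probability that some line receives at most $n/m$ points is at most
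\[
m\delta\leq-m\ln(1-\delta)=-\ln\left(1-\frac{\varepsilon}{3}\right)\leq\frac{\varepsilon}{3-\varepsilon}<\frac{\varepsilon}{2}.
\]
If neither event occurs, Lemma~\ref{lem:avoid} applies.
\end{proof}

\subsection{Smaller fields by deleting points}

\begin{theorem}\label{thm:alter}
Let $s\geq2$, $0<c<1$ and $p=cQ^{-\frac{s-2}{s-1}}$. Suppose that
\begin{equation}\label{eq:alter}
\left(c-2\binom{m}{s}c^s\right)Q^{\frac1{s-1}}-\sqrt{2c\ln(3m)}\,Q^{\frac1{2(s-1)}}-2\cdot3^mQ^{-\frac1{s-1}}\geq\frac nm .
\end{equation}
Then, with probability at least $1/6$, the set $\Gamma$ has an admissible subset with more than $n/m$ points on each line. Such a subset defines a PMDS code of length at least $n$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:estimates} with $\beta=1/(s-1)$ and $\delta=1/(3m)$. By part (1) and Markov's inequality,
\[
X<2\binom{m}{s}c^sQ^{\beta}+2\cdot3^mQ^{-\beta}
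\]
with probability at least $1/2$. The event in part (2) has probability at least $2/3$. So both hold with probability at least $1/6$, and then~\eqref{eq:alter} gives $|\Gamma_i|-X>n/m$ for all $i$. Delete one point from each obstruction contained in $\Gamma$ and apply Lemma~\ref{lem:avoid}.
\end{proof}

\begin{corollary}\label{cor:size}
For fixed $2\leq s\leq m$ there is a constant $K$ such that PMDS codes of length at least $n$ exist on $C$ for every prime power $q\geq Kn^{s-1}$.
\end{corollary}

\begin{proof}
For $c=\bigl(2s\binom{m}{s}\bigr)^{-1/(s-1)}$, the coefficient of $Q^{1/(s-1)}$ in~\eqref{eq:alter} is $c(1-1/s)>0$, and the other two terms have lower order.
\end{proof}

\begin{remark}
The value of $c$ in this proof is the one in~\cite[Theorem~7.13]{BHKNV}, where the constant $a$ stands for $2\binom{m}{s}$. The statement of~\cite[Theorem~7.6]{BHKNV} prints the exponent of $Q$ in $p$ with the opposite sign; Theorem~\ref{thm:random} has the exponent used in its proof. The hypothesis $\frac{k+1}{2}\leq m\leq k$ of both theorems is our $1\leq s\leq m$.
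\end{remark}

\section{Existence of PMDS codes by a greedy choice}\label{sec:greedy}

If only existence is wanted, randomness can be dropped, and so can the assumption $s\leq m$. We add one point at a time, as in~\cite[Corollary~25]{NH} and~\cite[Theorem~5.3]{BHKNV}. Those arguments count the sets of $k-1$ points that a new point must be independent from. Many of these sets have the same span, so we count the spans.

\begin{theorem}\label{thm:greedy}
Let $n_1,\dots,n_m\geq2$ have sum $n$, and suppose that
\begin{equation}\label{eq:greedy}
q+1\geq n_i+\binom{n-n_i}{s-1}\qquad\text{for } i=1,\dots,m.
\end{equation}
Then there is an admissible set $\Gamma\subseteq C$ with $|\Gamma_i|=n_i$ for all $i$.
\end{theorem}

\begin{proof}
The set $B$ is admissible. Let $\Gamma\supseteq B$ be admissible, with $|\Gamma_j|\leq n_j$ for all $j$ and $|\Gamma_i|<n_i$. It suffices to add a point of $L_i$ to $\Gamma$.

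Let $T\subseteq\Gamma\setminus\Gamma_i$ be an evaluation set of size $k-1$. Since $T\cup\{P_i\}$ spans $\PP^{k-1}$, the span $\langle T\rangle$ is a hyperplane that meets $L_i$ in exactly one point. Call this point \emph{forbidden}. Define $T^*\subseteq\Gamma\setminus\Gamma_i$ by setting, for $j\neq i$,
\[
T^*\cap L_j=
\begin{cases}
\emptyset & \text{if } |T\cap L_j|=2,\\
T\cap L_j & \text{if } |T\cap L_j|=1,\\
\{P_j,P_j'\} & \text{if } |T\cap L_j|=0.
\end{cases}
\]
Then $|T^*|=2(m-1)-(k-1)=s-1$. Also $T^*$ determines $\langle T\rangle$, because any two points of $L_j$ span $L_j$. Hence at most $\binom{n-n_i}{s-1}$ points are forbidden, and by~\eqref{eq:greedy} some $x\in L_i\setminus\Gamma_i$ is not.

The point $x$ lies on no other line $L_j$, for otherwise $k=3$ and $T=\{P_j,P_j'\}$ would forbid it. Let $S\subseteq\Gamma\cup\{x\}$ be an evaluation set of size $k$ containing $x$. If $S$ has two points on $L_i$, replacing them by $P_i,P_i'$ gives an evaluation set in $\Gamma$ with the same size and span. Otherwise $S=T\cup\{x\}$ with $T$ as above, and $x\notin\langle T\rangle$. In both cases $S$ spans $\PP^{k-1}$, so $\Gamma\cup\{x\}$ is admissible.
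\end{proof}

\begin{corollary}\label{cor:greedy}
Let $2\leq s\leq 2m-3$. PMDS codes with any block lengths $n_1,\dots,n_m\geq2$ of sum $n$ exist over every field with $q\geq\binom{n-1}{s-1}$.
\end{corollary}

\begin{proof}
We have $q\geq n-1\geq2m-1$, so $B$ can be chosen on a rational normal curve. Pascal's rule gives $\binom{a+1}{s-1}\geq\binom{a}{s-1}+1$ for $a\geq s-2$. Since $n-n_i\geq2m-2\geq s-2$, it follows that $\binom{n-1}{s-1}\geq\binom{n-n_i}{s-1}+n_i-1$. This implies~\eqref{eq:greedy}.
\end{proof}

For $s=2$ the bound is $q\geq n-1$, the field size of the explicit construction in~\cite[Theorem~4.4]{BHKNV}. For fixed $m$ and $s$, running over the sets $T^*$ turns the proof into an algorithm that uses a number of field operations polynomial in $n$.

We close by placing these arguments in the literature.

\begin{remark}
Reading codewords as hyperplane sections is classical~\cite{TV}. So are the union bound over codewords and the greedy choice of columns, both familiar from the Gilbert--Varshamov bound, and the method of alterations~\cite[Chapter~3]{AS}. Balaji and Kumar~\cite{BK}, studying a different family with blocks of length three, already use the fact that a codeword with two zeros in a block vanishes on that block. They also state, without proof, a bound of order $n^{s-1}$ for fixed block length and a growing number of blocks.

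When $s\leq m$, the bound of Corollary~\ref{cor:greedy} is at most the bound $\binom{n-1}{k-1}$ of~\cite{CHL}, which covers all localities. For fixed $m$ and equal block lengths, the standard Schwartz--Zippel argument, as presented in~\cite[Section~2]{BG}, asks for fields of size of order $n^{2m+s}$.

Smaller fields are known for special $q$. The constructions from linearized Reed--Solomon codes and skew polynomials~\cite{MK,GG} give locality two with $q=q_0^2$ and $q_0=O(n)$, which is better than $O(n^{s-1})$ for $s\geq4$. They need a subfield and produce one particular configuration. The theorems proved here hold over all sufficiently large fields, prime fields included, and for every choice of $B$.
\end{remark}

\end{document}
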